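\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}

\title{The Hyperbolic Quadrature Method of Moments\\
and the Remainder of Gaussian Quadrature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given, for every $n$, of the theorem of Fox and Laurent on the
hyperbolic quadrature method of moments (HyQMOM). The velocity moments up to
order $2n+1$ are written as an $n$-point Gaussian quadrature plus a remainder,
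which is a derivative of order $2n$ taken at one point $\xi$. Closing the moment
system amounts to choosing $\xi$, and HyQMOM chooses the arithmetic mean of the
abscissas. The chain rule then shows that the characteristic polynomial vanishes
at each abscissa with a negative slope, so strict hyperbolicity follows from the
intermediate value theorem. The same computation gives the factorization
$P_{2n+1}=Q_nR_{n+1}$ and shows that it singles out HyQMOM among the closures
expressed in standardized moments. No orthogonal polynomial is differentiated
with respect to the moments, and no interlacing theorem is used.
\end{abstract}

\section{Introduction}\label{s:intro}

In the moment hierarchy of a kinetic equation, the flux of each moment is the
next one, so every truncation needs a closure. One would like the closed system
to be conservative, and to be defined and hyperbolic throughout the interior of
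moment space. The classical closures achieve only part of this. Grad's system
\cite{grad} loses hyperbolicity away from equilibrium, and entropy maximization
\cite{levermore} is undefined for some realizable moments \cite{junk}. The
quadrature method of moments (QMOM) \cite{mcgraw} replaces the velocity
distribution function (VDF) by $n$ Dirac masses, but the resulting system has
double eigenvalues and is only weakly hyperbolic \cite{ckm,hly}.

For the one-dimensional (1-D) equation with moments up to order $2n$, Fox and
Laurent \cite{fl} defined a closure, called HyQMOM, through the recurrence
coefficients of the orthogonal polynomials $Q_k$ of the moments. Their main
theorem says that the characteristic polynomial factors as
$P_{2n+1}=Q_nR_{n+1}$, with $R_{n+1}=(X-\alpha_n)Q_n-\beta_nQ_{n-1}$, for
exactly one closure in standardized moments, namely HyQMOM. They proved
uniqueness by computing the Jacobian matrix in standardized variables and using
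two identities for derivatives of the $Q_k$. They checked the factorization by
computer algebra for $n\le9$, and deduced hyperbolicity from the
Christoffel--Darboux formula.

Proofs of the factorization for all $n$ came later. Yilmaz, Oblapenko, and
Torrilhon \cite{yot} write the closure with inverse Gram matrices and
differentiate it. The simplest earlier proof known to us is that of Zhang, Chen,
Huang, and Yong \cite{zchy}. They give a criterion for a proposed polynomial to
be the characteristic polynomial, and verify it by differentiating $Q_nR_{n+1}$
with respect to the moments and using orthogonality. In both works, as in
\cite{fl}, the factorization comes first, and hyperbolicity is then obtained
from the interlacing of the roots of orthogonal polynomials.

In this note, hyperbolicity is read directly from the closure. We observe that
HyQMOM is Markov's remainder formula for Gaussian quadrature \cite{gautschi},
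with the intermediate point placed at the mean of the abscissas. Differentiating
this formula with respect to a weight and an abscissa gives the value and the
slope of $P_{2n+1}$ at that abscissa, and this locates all the roots. Both
directions of the factorization theorem then reduce to comparing two polynomials
at the abscissas.

Several ingredients are borrowed. The chain rule in the weights and abscissas is
the argument by which Huang, Li, and Yong \cite[section~3]{hly} found the double
eigenvalues of QMOM; we add the remainder term to it. The expression of $M_{2n}$
as a quadrature plus $\av{Q_n^2}$ is classical, and is used in \cite{zchy} to
construct positive weights once hyperbolicity is known. Hyperbolicity is viewed
as a splitting of the double roots of $Q_n^2$ in \cite{band}, for truncations of
odd order. Our uniqueness proof uses, in new variables, the three constraints of
\cite[Corollary~3.3]{fl}, which were identified as invariance conditions in
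\cite{yot}. None of these results is assumed below.

Section~\ref{s:mom} fixes the notation and recalls Gaussian quadrature. In
section~\ref{s:sys}, we compute the characteristic polynomial of an arbitrary
closure. The main theorem is stated and proved in section~\ref{s:hyq}. Examples
follow in section~\ref{s:ex}, and section~\ref{s:con} compares the argument with
the earlier ones.

\section{Moments and their Gaussian quadrature}\label{s:mom}

Throughout, $n\ge1$ is fixed, polynomials are real, and the index $i$ runs from
$1$ to $n$.

\subsection{Moments and closures}

The moments of a VDF $f$ are $M_k=\int_\RR u^kf\,\mathrm{d}u$. A vector
$\bfM=(M_0,\dots,M_{2n})$ defines a linear functional on the polynomials of
degree at most $2n$ by $\av{X^k}=M_k$. It is \emph{strictly realizable} if
$\av{p^2}>0$ for every nonzero $p$ of degree at most $n$. These vectors form an
open set $\Omega$, the interior of moment space. A \emph{closure} is a
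differentiable function $M_{2n+1}\colon\Omega\to\RR$. It extends $\av{\cdot}$ to
degree $2n+1$.

\subsection{Standardized moments}

A change of density, velocity scale, and velocity origin replaces $\av{\cdot}$
by
\begin{equation}\label{eq:group}
\av{p}^*=\rho\,\av{p(\lambda X+v)},\qquad \rho>0,\quad\lambda>0,\quad v\in\RR .
\end{equation}
A closure is \emph{invariant} if these linear maps preserve its graph in
$\RR^{2n+2}$. Each orbit in $\Omega\times\RR$ contains exactly one vector of the
form $(1,0,1,S_3,\dots,S_{2n+1})$, whose entries are the standardized moments.
Invariance therefore means that $S_{2n+1}$ is a function of $(S_3,\dots,S_{2n})$
alone. This is the standing assumption of \cite{fl}.

\subsection{Orthogonal polynomials}

For $\bfM\in\Omega$, let $Q_0,\dots,Q_n$ be the monic orthogonal polynomials of
the scalar product $\av{pq}$, and put
\begin{equation}\label{eq:ab}
a_k=\frac{\av{XQ_k^2}}{\av{Q_k^2}}\quad(0\le k\le n),\qquad
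b_k=\frac{\av{Q_k^2}}{\av{Q_{k-1}^2}}\quad(1\le k\le n).
\end{equation}
These are the coefficients of the usual recurrence
$Q_{k+1}=(X-a_k)Q_k-b_kQ_{k-1}$, which starts from $Q_0=1$ and $Q_1=X-a_0$.
Apart from $a_n$, all these quantities are rational in $\bfM$, with no poles in
$\Omega$. The coefficient $a_n$ also involves $M_{2n+1}$, and is affine in it
with slope $1/\av{Q_n^2}$. A closure can thus be specified by giving $a_n$.

\subsection{Weights and abscissas}

We use Gaussian quadrature in the following form. The result is classical
\cite{gautschi}, and its proof is recalled in Appendix~\ref{s:app}.

\begin{lemma}\label{l:gauss}
Let $W$ be the set of $(w,u,h)\in\RR^n\times\RR^n\times\RR$ with $w_i>0$,
$u_1<\dots<u_n$, and $h>0$. The formulas
\begin{equation}\label{eq:gauss}
M_k=\sum_iw_iu_i^k\quad(0\le k<2n),\qquad M_{2n}=\sum_iw_iu_i^{2n}+h
\end{equation}
define a bijection from $W$ onto $\Omega$. Moreover,
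\begin{equation}\label{eq:s}
Q_n=\prod_i(X-u_i),\qquad h=\av{Q_n^2},\qquad
s:=\sum_iu_i=\sum_{k=0}^{n-1}a_k .
\end{equation}
\end{lemma}

\section{Moment system and its characteristic polynomial}\label{s:sys}

\subsection{Moment system}

Given a closure, the free-transport equation $\partial_tf+u\,\partial_xf=0$
leads to the conservation laws
\begin{equation}\label{eq:sys}
\partial_tM_k+\partial_xM_{k+1}=0,\qquad k=0,\dots,2n .
\end{equation}
The Jacobian matrix of the flux is a companion matrix, with monic characteristic
polynomial
\begin{equation}\label{eq:P}
P=P_{2n+1}=X^{2n+1}-\sum_{k=0}^{2n}\pd{M_{2n+1}}{M_k}X^k .
\end{equation}
The system is \emph{strictly hyperbolic} where $P$ has $2n+1$ distinct real
roots.

\subsection{Closures as quadrature remainders}

Since $h>0$, any closure can be written as
\begin{equation}\label{eq:xi}
M_{2n+1}=\sum_iw_iu_i^{2n+1}+(2n+1)\,h\,\xi
\end{equation}
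for a unique differentiable function $\xi$ on $W$. Equations \eqref{eq:gauss}
and \eqref{eq:xi} are the cases $p=X^k$ of the single formula
\begin{equation}\label{eq:markov}
\av{p}=\sum_iw_i\,p(u_i)+h\,\frac{p^{(2n)}(\xi)}{(2n)!},
\qquad\deg p\le2n+1 .
\end{equation}
This is Gaussian quadrature with the remainder in Markov's form.

\subsection{Values of the characteristic polynomial}

\begin{proposition}\label{p:main}
For any closure, at every point of $W$,
\begin{equation}\label{eq:three}
\begin{gathered}
P(u_i)=-(2n+1)\,h\,\pd{\xi}{w_i},\qquad
w_iP'(u_i)=-(2n+1)\,h\,\pd{\xi}{u_i},\\
\frac{P^{(2n)}(\xi)}{(2n)!}=-(2n+1)\,h\,\pd{\xi}{h}.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Let $p$ be the polynomial $P$ at the given point, and keep its coefficients
fixed. By \eqref{eq:P}, the function $\bfM\mapsto\av{p}$ has zero gradient at
that point. By the chain rule, the derivatives of the right-hand side of
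\eqref{eq:markov} with respect to $w_i$, $u_i$, and $h$ vanish there. Since
$p^{(2n+1)}=(2n+1)!$, these are the three stated equations.
\end{proof}

\section{The HyQMOM closure}\label{s:hyq}

The HyQMOM closure of \cite{fl} is defined by
$a_n=\frac1n\sum_{k=0}^{n-1}a_k$, that is, $a_n=s/n$. For real numbers
$\alpha_n$ and $\beta_n$, let
\begin{equation}\label{eq:R}
R_{n+1}=(X-\alpha_n)Q_n-\beta_nQ_{n-1}.
\end{equation}

\subsection{Preliminary results}

For any closure, apply \eqref{eq:markov} to
$XQ_n^2=X^{2n+1}-2sX^{2n}+\cdots$, which vanishes at the abscissas. Dividing by
$h$ gives
\begin{equation}\label{eq:an}
a_n=(2n+1)\xi-2s,\qquad\text{so that}\qquad
a_n=\frac sn\iff\xi=\frac sn .
\end{equation}
Thus \emph{HyQMOM is the closure for which $\xi$ is the mean of the abscissas}.
This is all that is needed for hyperbolicity. For the factorization, we also use
the following criterion.

\begin{lemma}\label{l:fact}
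For any closure, $P=Q_nR_{n+1}$ holds at a point of $W$ if and only if, at that
point and for all $i$,
\begin{equation}\label{eq:crit}
\pd{\xi}{w_i}=0,\qquad
\pd{\xi}{u_i}=\frac{\beta_n}{(2n+1)b_n},\qquad
h\,\pd{\xi}{h}=\frac{\alpha_n-a_n}{2n+1}.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $Q_n/(X-u_i)$ is monic of degree $n-1$, so its scalar product
with $Q_{n-1}$ is $\av{Q_{n-1}^2}=h/b_n$. By \eqref{eq:markov}, this scalar
product also equals $w_iQ_n'(u_i)Q_{n-1}(u_i)$. Using this and \eqref{eq:an}, we
find that $G:=Q_nR_{n+1}=X^{2n+1}-(2s+\alpha_n)X^{2n}+\cdots$ satisfies
\begin{equation}\label{eq:G}
G(u_i)=0,\qquad w_iG'(u_i)=-\frac{\beta_n}{b_n}\,h,\qquad
\frac{G^{(2n)}(\xi)}{(2n)!}=a_n-\alpha_n .
\end{equation}
By \eqref{eq:three}, the conditions \eqref{eq:crit} say exactly that $P$ has
these same $2n+1$ values. The values determine a monic polynomial of degree
$2n+1$, because the difference of two that share them has degree less than $2n$
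and $n$ double roots.
\end{proof}

\subsection{Hyperbolicity, factorization, and uniqueness}

\begin{theorem}\label{t:main}
Let $n\ge1$, and consider the relations
\begin{equation}\label{eq:H}
a_n=\alpha_n=\frac1n\sum_{k=0}^{n-1}a_k,\qquad\beta_n=\frac{2n+1}{n}\,b_n .
\end{equation}
\begin{enumerate}
\item[\textup{(i)}] With the HyQMOM closure, system \eqref{eq:sys} is strictly
hyperbolic on all of $\Omega$. Its eigenvalues are the $n$ roots of $Q_n$ and
one point in each of the $n+1$ open intervals into which these roots divide
$\RR$.
\item[\textup{(ii)}] With the HyQMOM closure, $P_{2n+1}=Q_nR_{n+1}$ on $\Omega$,
where $\alpha_n$ and $\beta_n$ are given by \eqref{eq:H}.
\item[\textup{(iii)}] The HyQMOM closure is invariant. If any invariant closure
satisfies $P_{2n+1}=Q_nR_{n+1}$ at a point of $\Omega$, for some real $\alpha_n$
and $\beta_n$, then \eqref{eq:H} holds at that point.
\end{enumerate}
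\end{theorem}

\begin{proof}
(i) With $\xi=(u_1+\dots+u_n)/n$, Proposition~\ref{p:main} gives
\begin{equation}\label{eq:slope}
P(u_i)=0,\qquad P'(u_i)=-\frac{2n+1}{n}\,\frac{h}{w_i}<0 .
\end{equation}
So $P$ is positive just to the left of each $u_i$ and negative just to the
right. Being monic of odd degree, it is negative near $-\infty$ and positive
near $+\infty$. It therefore has a root in each of the intervals
$(-\infty,u_1),(u_1,u_2),\dots,(u_n,+\infty)$. Together with the $u_i$, these
are $2n+1$ distinct real roots.

(ii) The function $\xi=s/n$ satisfies \eqref{eq:crit} when $\alpha_n$ and
$\beta_n$ are given by \eqref{eq:H}.

(iii) By \eqref{eq:markov}, the map \eqref{eq:group} sends $(w_i,u_i,h,\xi)$ to
$(\rho w_i,\lambda u_i+v,\rho\lambda^{2n}h,\lambda\xi+v)$. A closure is thus
invariant if and only if
\begin{equation}\label{eq:inv}
\xi(\rho w,\lambda u+v,\rho\lambda^{2n}h)=\lambda\,\xi(w,u,h)+v,
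\end{equation}
where $v$ is added to each component of $\lambda u$. The mean $s/n$ has this
property.

Now suppose that an invariant closure satisfies $P=Q_nR_{n+1}$, and hence
\eqref{eq:crit}, at $(w,u,h)$. Differentiate \eqref{eq:inv} with respect to
$\rho$, $v$, and $\lambda$ at $(\rho,v,\lambda)=(1,0,1)$:
\[
\sum_iw_i\pd{\xi}{w_i}+h\pd{\xi}{h}=0,\qquad
\sum_i\pd{\xi}{u_i}=1,\qquad
\sum_iu_i\pd{\xi}{u_i}+2nh\pd{\xi}{h}=\xi .
\]
In view of \eqref{eq:crit}, the first equation gives $\partial\xi/\partial h=0$,
so $\alpha_n=a_n$. The second gives $\partial\xi/\partial u_i=1/n$, so
$\beta_n=\frac{2n+1}{n}b_n$. The third then reads $\xi=s/n$, so $a_n=s/n$ by
\eqref{eq:an}.
\end{proof}

\begin{remark}
Theorem~4.6 of \cite{fl} is parts (ii) and (iii) for $n\le9$, at standardized
moment vectors. To match the notation, note that the coefficient vector of $P$ is
normal to the graph of the closure. For an invariant closure, the linear map
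\eqref{eq:group} carries tangent hyperplanes of the graph to tangent
hyperplanes. The characteristic polynomial $P^*$ at the image point therefore
satisfies $\lambda^{-(2n+1)}P^*(\lambda X+v)=P(X)$. When the initial point is
standardized, the left-hand side is the scaled characteristic polynomial of
\cite{fl}, taken monic.
\end{remark}

\begin{remark}
For any $\alpha_n$ and any $\beta_n>0$, \eqref{eq:G} shows that the sign
argument in (i) applies to $G$. Hence $R_{n+1}$ has one root in each of the
$n+1$ intervals. This is Theorem~4.8 of \cite{fl}.
\end{remark}

\begin{remark}
The weights and abscissas depend only on $M_0,\dots,M_{2n-1}$. By \eqref{eq:xi},
the HyQMOM closure is therefore affine in $M_{2n}$, and it extends smoothly to
the boundary points with $h=0$, positive weights, and distinct abscissas. There
it returns the exact moment of $\sum_iw_i\delta_{u_i}$, and (ii) gives
$P=(X-s/n)Q_n^2$ by continuity. A companion matrix with a multiple eigenvalue is
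not diagonalizable, so the system is only weakly hyperbolic at these points.
\end{remark}

\section{Examples}\label{s:ex}

\subsection{$n=1$}

Here $w_1=M_0$, $u_1$ is the mean velocity $\bar u$, and $h=M_0C_2$, where $C_2$
is the variance. With $\xi=\bar u$, equations \eqref{eq:three} read
$P(\bar u)=P''(\bar u)=0$ and $P'(\bar u)=-3C_2$. The eigenvalues are $\bar u$
and $\bar u\pm\sqrt{3C_2}$, those of the 1-D Euler equations.

\subsection{$n=2$}

At a standardized vector, $Q_2=X^2-S_3X-1$, so the sums $m_k=\sum_iw_iu_i^k$
obey $m_{k+2}=S_3m_{k+1}+m_k$. It follows that
\begin{equation}\label{eq:n2}
h=S_4-S_3^2-1,\qquad S_5=S_3^3+2S_3+5h\xi .
\end{equation}
The midpoint $\xi=S_3/2$ gives $S_5=\frac12S_3(5S_4-3S_3^2-1)$, in agreement
with \cite{fl}.

\subsection{Other choices of $\xi$}

The proof of (i) applies unchanged to $\xi=\sum_i\theta_iu_i$ with any positive
constants $\theta_i$. This accounts for two known parameter ranges. For $n=2$,
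the choice $\theta_{1,2}=\frac12\mp\frac\gamma5$ puts
$5\xi=\frac52S_3+\gamma\sqrt{4+S_3^2}$ in \eqref{eq:n2}. This is the family of
\cite[Appendix~B]{fl}, and the condition $|\gamma|<\frac52$ found there says
that $\xi$ lies strictly between the two abscissas. For general $n$, the variant
$a_n=\kappa s/n$ treated in \cite{zchy} has
$\theta_i=\frac{2n+\kappa}{n(2n+1)}$, which is positive exactly when
$\kappa>-2n$. Lemma~\ref{l:fact} gives its factorization, with $\alpha_n=a_n$
and $\beta_n=\frac{2n+\kappa}{n}b_n$.

\section{Discussion and conclusions}\label{s:con}

Beyond Gaussian quadrature itself, the proof that HyQMOM is hyperbolic consists
of one evaluation of \eqref{eq:markov}, which gives \eqref{eq:an}, and two
derivatives of it, which give \eqref{eq:slope}. In \cite{fl,zchy,yot} one must
first find $R_{n+1}$, then verify the factorization, and finally appeal to
interlacing or to the Christoffel--Darboux formula. Part (i) needs none of these
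steps, and $R_{n+1}$ does not occur in its proof. It also shows why the closure
works. In QMOM the graph of the characteristic polynomial touches the axis at
each abscissa. A remainder whose location increases with every abscissa turns
each contact into a downward crossing.

The factorization and its converse, previously obtained by separate
calculations, both follow from Lemma~\ref{l:fact}. The form of $R_{n+1}$ forces
$\xi$ to have the same derivative with respect to every abscissa, and invariance
then makes $\xi$ their mean. In the constant $(2n+1)/n$ of \eqref{eq:H}, the
numerator is the degree of $P$ and the denominator is the number of abscissas
being averaged.

\appendix

\section{Proof of Lemma~\ref{l:gauss}}\label{s:app}

For distinct $u_1,\dots,u_n$, let $\ell_i$ denote the Lagrange polynomials, of
degree $n-1$, with $\ell_i(u_j)=\delta_{ij}$.

Let $(w,u,h)\in W$, and define $\bfM$ by \eqref{eq:gauss}. If $\deg p\le n$ and
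$c$ is the coefficient of $X^n$ in $p$, then
$\av{p^2}=\sum_iw_ip(u_i)^2+hc^2$, which is positive unless $p=0$. So
$\bfM\in\Omega$. The product $\prod_i(X-u_i)$ is orthogonal to all polynomials
of lower degree, and hence equals $Q_n$. Since also $h=\av{Q_n^2}$ and
$w_i=\av{\ell_i}$, the map is injective. By the recurrence, the coefficient of
$X^{n-1}$ in $Q_n$ is $-\sum_{k<n}a_k$, which completes \eqref{eq:s}.

Conversely, let $\bfM\in\Omega$. On the polynomials of degree less than $n$, let
$T$ be multiplication by $X$ modulo $Q_n$. Its minimal polynomial is $Q_n$, and
it is symmetric because $\av{(Tp)q}=\av{Xpq}$. So $Q_n$ has $n$ simple real
roots $u_1<\dots<u_n$. If $\deg p<2n$, then $p-\sum_ip(u_i)\ell_i$ is $Q_n$
times a polynomial of degree less than $n$. Therefore
$\av{p}=\sum_iw_ip(u_i)$ with $w_i=\av{\ell_i}$. Taking $p=\ell_i^2$ gives
$w_i>0$, and taking $p=X^{2n}-Q_n^2$ gives the last formula in \eqref{eq:gauss}
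with $h=\av{Q_n^2}>0$. \qed

\end{document}
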